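\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp bounds for strong monotonicity]{Sharp Bounds and a Converse for Strong Monotonicity of Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadwin, Kitover, and Orhon found conditions under which two different operators $0\le A\le B$ on a Banach lattice satisfy $\rho(A)<\rho(B)$. We determine the size of the gap. If $\rho(B)=1$ is a pole of the resolvent with rank one spectral projection $\varphi\otimes u$, and $\delta=\varphi((B-A)u)$, then
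$$c\,\delta/\log(e/\delta)\le\rho(B)-\rho(A)\le C\delta,$$
where $c,C>0$ depend only on $B$. This holds on every Banach lattice, without irreducibility or order continuity, and we find the best constants as $\delta\to0$. We also prove a converse: on a class of lattices that contains all Banach function spaces, strong monotonicity forces $\rho(B)$ to be such a pole.
\end{abstract}
\maketitle

Lowering a nonzero entry of an irreducible nonnegative matrix lowers its spectral radius $\rho$. Marek~\cite{Ma} carried this part of the Perron--Frobenius theorem over to a class of ideal irreducible operators. The band irreducible case is more delicate, and for it Hadwin, Kitover, and Orhon proved the following theorem. In it $R(\lambda,T)=(\lambda I-T)^{-1}$, and $l$ is the sequential Lorentz seminorm,
$$l(x)=\inf\{\lim\|x_n\| : 0\le x_n\uparrow|x|\}.$$

\begin{theorem}\label{hko}
{\rm(\cite[Theorem 9]{HKO})} Let $0\le A\le B$ be operators on a Banach lattice, where $B$ is band irreducible and $\sigma$-order continuous, and let $\rho(A)=\rho(B)>0$. Each of the following conditions implies $A=B$.

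\noindent $(a)$ $l$ is a norm and $\rho(B)$ is a pole of $R(\lambda,B)$.

\noindent $(b)$ $l$ is a norm and $\rho(A)$ is a pole of $R(\lambda,A)$ with spectral projection of finite rank.

\noindent $(c)$ $B$ is weakly compact and $\rho(B)$ is a pole of $R(\lambda,B)$.

\noindent $(d)$ $A$ is band irreducible and weakly compact, and $\rho(A)$ is a pole of $R(\lambda,A)$.
\end{theorem}

Related theorems are due to Alekhno~\cite{Al}, to Bernik, Marcoux, and Radjavi~\cite{BMR}, and, for more general cones, to Guiver~\cite{Gu}. Gao~\cite[Theorem 3.9]{Ga} showed that in $(a)$, $(c)$, and $(d)$ the existence of a $\sigma$-order continuous positive eigenfunctional can replace the conditions on $l$ and on weak compactness. These results give sufficient conditions for the inequality $\rho(A)<\rho(B)$. We ask how large the difference must be, and whether a pole is necessary.

Our main result, Theorem~\ref{main}, answers the first question on every Banach lattice, with asymptotically sharp constants. It turns parts $(a)$, $(c)$, and $(d)$ of Theorem~\ref{hko} into inequalities. The closest quantitative result known to us is the perturbation formula of Keller and Liverani~\cite[Theorem 2.1]{KL}, from which we take the quantity $\delta=\varphi(Du)$, $D=B-A$. They do not need positivity. They assume instead a uniform spectral gap, the conditions $\|D'\varphi\|\to0$ and $\|D'\varphi\|\,\|Du\|=O(\delta)$, and the existence of certain limits. Our bounds hold for all $A$ between $0$ and $B$, and the lower bound contains a logarithm. Proposition~\ref{linear} decides, for irreducible operators on function spaces, when the logarithm can be removed.

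Theorem~\ref{conv} answers the second question. On a Banach function space it gives necessary and sufficient conditions for strong monotonicity of an arbitrary positive operator, and a pole is one of them. An analogue for countable matrices, in terms of the growth rate of the diagonal entries of the powers, goes back to Salama and to Gurevich and Savchenko; see~\cite{Sw}. Finally, Theorem~\ref{growth} extends part $(b)$ to poles of infinite rank, under an optimal growth condition.

Throughout, $X$ is a real Banach lattice with $\dim X>1$, and spectral notions refer to its complexification. We write $x>0$ if $x\ge0$ and $x\ne0$. The essential spectral radius is denoted by $\rho_e$; it is $0$ if $\dim X<\infty$. We fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and denote the corresponding ultrapower by $\hat X$. A bounded sequence of operators $T_k$ induces an operator $(T_k)_{\mathcal U}$ on $\hat X$ of norm $\lim_{\mathcal U}\|T_k\|$; for a constant sequence we write $\hat T$. We will use the following facts about a positive operator $T$.

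\begin{itemize}
\item[(F1)] $\rho(T)\in\sigma(T)$. If $\rho(T)=1$, there are positive unit vectors $x_k$ with $Tx_k-x_k\to0$. If, moreover, $1$ is a pole of order $p$, then $Q=\lim_{\lambda\downarrow1}(\lambda-1)^pR(\lambda,T)$ is positive and nonzero, and $TQ=Q$. See~\cite[Chapter V]{Sc}.
\item[(F2)] If $\rho(T)=1$ and $\dim\ker(I-\hat T)<\infty$, then $1$ is a pole of $R(\lambda,T)$. This is due to Groh and Caselles; see~\cite[Corollary 3.2]{Gl}.
\item[(F3)] Let $T\ne0$ be $\sigma$-order continuous. Then $T$ does not vanish at a weak unit. If $T$ is also band irreducible and $x>0$ satisfies $Tx\le cx$, then $x$ is a weak unit, because the band $\{x\}^{dd}$ is invariant. In particular, $R(\lambda,T)y$ is a weak unit for $y>0$ and $\lambda>\rho(T)$.
\item[(F4)] If $l$ is a norm and $T$ is a norm limit of positive $\sigma$-order continuous operators $T_k$, then $T$ is $\sigma$-order continuous (cf.~\cite[Theorem 2.16]{KW}). Indeed, if $x_n\downarrow0$ and $0\le y\le Tx_n$ for all $n$, then $(y-T_kx_n)^+\uparrow_n y$, so that $l(y)\le\|T-T_k\|\,\|x_1\|\to0$.
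\end{itemize}

\begin{definition}
A positive operator $T$ is called \emph{simple} if $\rho(T)=1$ and $1$ is a pole of $R(\lambda,T)$ whose spectral projection $P$ has rank one. Then $P=\lim_{\lambda\downarrow1}(\lambda-1)R(\lambda,T)\ge0$, and we write
$$Px=\varphi(x)u,\qquad Tu=u>0,\quad T'\varphi=\varphi>0,\quad\varphi(u)=1.$$
\end{definition}

\begin{remark}\label{lazy}
Let $0<t<1$ and $T\ge0$. By (F1), the operator $tI+(1-t)T$ has spectral radius $t+(1-t)\rho(T)$. If $T$ is simple, then so is this operator, with the same $u$ and $\varphi$. If $T$ is simple and $T\ge tI$, then $\rho(T-tI)=1-t$, and therefore $\sigma(T)\setminus\{1\}$ is a compact subset of the open unit disk.
\end{remark}

The proof of the main result rests on three lemmas. The inheritance of the pole in the first one is a case of a theorem of Caselles~\cite{Ca}.

\begin{lemma}\label{l1}
Let $T$ be simple, $0\le S\le T$, $D=T-S$, and $\delta=\varphi(Du)$. Then $\rho(S)=1$ if and only if $\delta=0$, and in this case $S$ is simple.
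\end{lemma}

\begin{proof}
Since $u-Su=Du$, we have
\begin{equation}\label{tel}
0\le u-S^nu=\sum_{j=0}^{n-1}S^jDu\le\sum_{j=0}^{n-1}T^jDu .
\end{equation}
Thus $1-n\delta\le\varphi(S^nu)\le1$, and $\delta=0$ implies $\rho(S)=1$.

Assume now that $\rho(S)=1$. If $0\le x\le Tx$, then $x\le(\lambda-1)R(\lambda,T)x$ for $\lambda>1$, and hence $x\le\varphi(x)u$. Let $Sx=x$ and $\varphi(x)=0$, and put $a=\varphi(x^+)=\varphi(x^-)$. Since $x^\pm\le Sx^\pm\le Tx^\pm$, we get $|x|=x^+\vee x^-\le au$. Applying $\varphi$ gives $2a\le a$, so $x=0$. Thus $\dim\ker(I-S)\le1$.

The operator $\hat T$ is simple, so the same argument gives $\dim\ker(I-\hat S)\le1$. By (F2), $1$ is a pole of $R(\lambda,S)$. Its order is one because $0\le R(\lambda,S)\le R(\lambda,T)$ for $\lambda>1$. Hence $S$ is simple. Take $x>0$ with $Sx=x$. As $x\le\varphi(x)u$, we may assume that $\varphi(x)=1$ and $x\le u$. Then $1-\delta=\varphi(Su)\ge\varphi(Sx)=1$.
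\end{proof}

\begin{lemma}\label{l2}
Let $T$ be simple, $0<t<1$, $tI\le S_k\le T$, and $\varphi((T-S_k)u)\to0$. After passing to a subsequence, there are numbers $K$, $\vartheta\in(0,1)$, and $\alpha_k$ such that
$$|\varphi(S_k^nu)-\alpha_k\rho(S_k)^n|\le K\vartheta^n\quad\text{for all $k$ and $n$}.$$
\end{lemma}

\begin{proof}
Lemma~\ref{l1}, applied on $\hat X$, shows that $S=(S_k)_{\mathcal U}$ is simple. By Remark~\ref{lazy}, $\sigma(S)\setminus\{1\}\subset\{|z|<\vartheta\}$ for some $\vartheta\in(0,1)$.

Let $|z|=\vartheta$. Since $zI-S$ is bounded below, the operators $zI-S_k$ are uniformly bounded below for $\mathcal U$-almost all $k$. They are also onto for $\mathcal U$-almost all $k$. Otherwise unit vectors at distance at least $1/2$ from their ranges would define a vector outside the range of $zI-S$. By the Neumann series and compactness of the circle, $\sup_{|z|=\vartheta}\|R(z,S_k)\|$ is bounded as $k$ runs over a set from $\mathcal U$.

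For these $k$ let $P_k=I-\frac1{2\pi i}\int_{|z|=\vartheta}R(z,S_k)\,dz$. Then $(P_k)_{\mathcal U}$ is the spectral projection of $S$ at $1$ and has rank one. A subspace of dimension at least two contains unit vectors $x,y$ with $\operatorname{dist}(y,\mathbb Cx)\ge1/2$, so $P_k$ has rank one for $\mathcal U$-almost all $k$. For such $k$, the only point of $\sigma(S_k)$ outside the circle is $\rho(S_k)$, and
$$S_k^n=\rho(S_k)^nP_k+\frac1{2\pi i}\int_{|z|=\vartheta}z^nR(z,S_k)\,dz .$$
It remains to put $\alpha_k=\varphi(P_ku)$.
\end{proof}

\begin{lemma}\label{l3}
Let $T$ be simple, $T\ge tI$ for some $t\in(0,1)$, and $\rho_e(T)<\tau<1$. There are $K$ and $\gamma\in(0,1)$ with the following property. If $0\le D\le T$, $\delta=\varphi(Du)$, and $m\in\mathbb N$ satisfies $\tau^m\le\delta$, then
$$\varphi(DT^{m+j}Du)\le\delta^2+K\delta\gamma^j,\qquad j\ge0 .$$
\end{lemma}

\begin{proof}
Put
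$$c_j=\varphi(DT^{m+j}Du)-\delta^2=\varphi(DT^{m+j}(I-P)Du).$$
Since $0\le T^{m+j}Du\le u$ and $\delta\le1$, we have $|c_j|\le\delta$. The points of $\sigma(T)\setminus\{1\}$ of modulus at least $\tau$ are finitely many poles. List them as $z_1,\dots,z_d$, each repeated according to its order, and let $q(z)=\prod_i(z-z_i)$. Then $\|T^nq(T)(I-P)\|=O(\tau^n)$. By Remark~\ref{lazy} we can fix $\gamma<1$ greater than $\tau$ and all $|z_i|$.

Define $c^{(0)}_j=c_j$ and $c^{(i)}_j=c^{(i-1)}_{j+1}-z_ic^{(i-1)}_j$. Then $|c^{(i)}_0|\le2^i\delta$, and
$$|c^{(d)}_j|=|\varphi(DT^{m+j}q(T)(I-P)Du)|\le K_d\,\delta\gamma^j .$$
Here $K_d$ does not depend on $D$ or $m$, because $\|D\|\le\|T\|$ and $\tau^m\le\delta$. If $|c^{(i)}_j|\le K_i\delta\gamma^j$ for all $j$, the recursion gives
$$|c^{(i-1)}_j|\le\Big(2^{i-1}+\frac{K_i}{\gamma-|z_i|}\Big)\delta\gamma^j .$$
After $d$ steps we obtain the required bound for $c_j$.
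\end{proof}

We come to the main result. The expression $\delta/\log(e/\delta)$ is read as $0$ when $\delta=0$, and $\log(1/0)=\infty$.

\begin{theorem}\label{main}
Let $X$ be a Banach lattice.

\noindent $(a)$ Let $B$ be simple, with spectral projection $\varphi\otimes u$. There are $c,C>0$, depending only on $B$, such that every operator $A$ with $0\le A\le B$ satisfies
$$c\,\frac{\delta}{\log(e/\delta)}\le\rho(B)-\rho(A)\le C\delta,\qquad\text{where }\delta=\varphi((B-A)u).$$

\noindent $(b)$ In the setting of $(a)$, let $0<\kappa<\log(1/\rho_e(B))$ and $\varepsilon>0$. There is $\delta_0>0$, independent of $A$, such that
$$\kappa\,\frac{\delta}{\log(1/\delta)}\le\rho(B)-\rho(A)\le(1+\varepsilon)\delta\qquad\text{whenever }0<\delta\le\delta_0 .$$

\noindent $(c)$ Let $A$ be simple, with spectral projection $\varphi\otimes u$, and let $b>0$. There is $c>0$, depending only on $A$ and $b$, such that every $B\ge A$ with $\|B\|\le b$ satisfies
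$$\rho(B)-\rho(A)\ge c\,\delta,\qquad\text{where }\delta=\varphi((B-A)u).$$
One can take $c=1-\varepsilon$ when $\delta\le\delta_0(A,b,\varepsilon)$.
\end{theorem}

\begin{proof}
Part $(b)$. Fix $t\in(0,1)$ and put $T=tI+(1-t)B$. By Remark~\ref{lazy}, $\rho_e(T)<1$. Fix $\tau\in(\rho_e(T),1)$. We claim that for every sequence $0\le A_k\le B$ with $0<\delta_k=\varphi((B-A_k)u)\to0$,
\begin{equation}\label{claim}
\limsup_k\frac{1-\rho(A_k)}{\delta_k}\le1,\qquad
\liminf_k\frac{1-\rho(A_k)}{\delta_k}\log\frac1{\delta_k}\ge\log\frac1\tau .
\end{equation}
This will prove $(b)$, since $\rho_e(T)\le t+(1-t)\rho_e(B)$ allows us to choose $t$ and $\tau$ with $\log(1/\tau)>\kappa$.

It is enough to prove that each such sequence has a subsequence satisfying~\eqref{claim}. Thus we may assume that the conclusion of Lemma~\ref{l2} holds for $S_k=tI+(1-t)A_k$. We suppress the index $k$ and write
\begin{gather*}
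D=T-S,\quad\delta=\varphi(Du),\quad r=\rho(S),\quad L=\log(1/\delta),\\
s_j=\varphi(S^ju),\quad a_j=\varphi(DT^jDu).
\end{gather*}
Since $\delta=(1-t)\delta_k$ and $1-r=(1-t)(1-\rho(A_k))$, it suffices to prove~\eqref{claim} with $r$ and $\delta$ in place of $\rho(A_k)$ and $\delta_k$.

Let $n=\lceil2L/\log(1/\vartheta)\rceil$. Then $|s_j-\alpha r^j|\le K\delta^2$ for $j\ge n$. Also $1-n\delta\le s_n\le1$ by~\eqref{tel}, and $n\delta\to0$. Hence $\alpha r^n\to1$, and, uniformly in $i\ge1$,
\begin{equation}\label{diff}
s_n-s_{n+i}=(1+o(1))(1-r^i)+O(\delta^2).
\end{equation}
For $i=1$ the left side equals $\varphi(DS^nu)\le\delta$. This proves the first half of~\eqref{claim}.

For every $m\ge0$ we have $T^{m+1}=ST^m+DT^m\ge S^{m+1}+DT^m$. Together with~\eqref{tel} this gives
$$s_n-s_{n+m+1}=\varphi\big((T^{m+1}-S^{m+1})S^nu\big)\ge\varphi(DT^mS^nu)\ge\delta-\sum_{j=0}^{n-1}a_{m+j}.$$
As $1-r^{m+1}\le(m+1)(1-r)$, we obtain from~\eqref{diff}, uniformly in $m$,
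\begin{equation}\label{key}
\delta-\sum_{j=0}^{n-1}a_{m+j}\le(1+o(1))(m+1)(1-r)+O(\delta^2).
\end{equation}
Take $m=\lceil L/\log(1/\tau)\rceil+\lceil\sqrt L\,\rceil$. By Lemma~\ref{l3}, the sum in~\eqref{key} is at most $n\delta^2+O(\delta\gamma^{\sqrt L})=o(\delta)$. Since $(m+1)/L\to1/\log(1/\tau)$, the second half of~\eqref{claim} follows.

Part $(a)$. For $\delta=0$ we use Lemma~\ref{l1}. By~\eqref{claim}, with any admissible $t$ and $\tau$, both inequalities hold on some range $0<\delta\le\delta_0$. For $\delta\ge\delta_0$ the upper bound holds with $C=1/\delta_0$. It remains to see that $\rho(A)$ stays away from $1$ on this range. Suppose that $0\le A_k\le B$, $\varphi((B-A_k)u)\ge\delta_0$, and $\rho(A_k)\to1$. The operator $S=(A_k)_{\mathcal U}\le\hat B$ satisfies $\|S^n\|=\lim_{\mathcal U}\|A_k^n\|\ge1$ for all $n$. Thus $\rho(S)=1$, contrary to Lemma~\ref{l1}.

Part $(c)$. Replacing $A$ and $B$ by $(I+A)/2$ and $(I+B)/2$ halves both $\delta$ and $\rho(B)-\rho(A)$. By Remark~\ref{lazy} we may therefore assume that $\|A^j-P\|=O(\gamma^j)$ with $\gamma<1$. Let $D=B-A$ and assume $\delta>0$. For $n>2m$,
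$$B^n\ge V:=A^n+\sum_{j=m}^{n-1-m}A^jDA^{n-1-j}\ge0 .$$
We have $PDP=\delta P$ and $A^jDA^i-PDP=(A^j-P)DA^i+PD(A^i-P)$. Summing geometric series, we get
$$\|V-(1+(n-2m)\delta)P\|\le K\gamma^m,$$
where $K$ depends only on $A$ and $b$.

Fix $\eta\in(0,1/2]$. Since $1$ is an isolated point of $\sigma(P)$, we can choose $m=m(A,b,\eta)$ so that every operator within distance $K\gamma^m$ of $P$ has spectral radius at least $1-\eta^2$. Apply this to $V/(1+(n-2m)\delta)$ with $n=2m+\lceil\eta/\delta\rceil$. We get $\rho(B)^n\ge\rho(V)\ge(1-\eta^2)(1+\eta)>1$, and so
$$\rho(B)-1\ge\log\rho(B)\ge\frac{\log\big((1-\eta^2)(1+\eta)\big)}{\eta+(2m+1)\delta}\;\delta .$$
The first assertion follows because $\delta$ is bounded in terms of $A$ and $b$. For the second, take $\eta$ small and then $\delta$ small.
\end{proof}

Irreducibility and order continuity are needed only to check that the operator is simple and that $\delta>0$.

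\begin{corollary}\label{cor}
Let $T\geq0$ be band irreducible and $\sigma$-order continuous, and let $\rho(T)=1$ be a pole. Assume that $l$ is a norm or that $T$ is weakly compact. Then $T$ is simple, and $\varphi(Du)>0$ for every nonzero positive $\sigma$-order continuous operator $D$. Consequently, parts $(a)$ and $(c)$ of Theorem~\ref{hko} follow from Theorem~\ref{main}$(a)$, and part $(d)$ follows from Theorem~\ref{main}$(c)$.
\end{corollary}

\begin{proof}
By~\cite[Lemma 8]{HKO}, under these hypotheses $T$ is simple and $P$ is $\sigma$-order continuous. By (F3), $\varphi(x)=\varphi(R(2,T)x)>0$ for $x>0$, the vector $u$ is a weak unit, and $Du>0$. For the last assertion normalize the spectral radius and take $D=B-A$, with $T=B$ or $T=A$ respectively.
\end{proof}

If $T$ is ideal irreducible and $\rho(T)=1$ is a pole, then $T$ is simple, $\varphi$ is strictly positive, and $u$ is a quasi-interior point \cite[Lemmas 1.5 and 2.3]{Ga}. In that case $\varphi(Du)>0$ for every nonzero $D\ge0$. Theorem~\ref{main}$(a)$ also applies to the three counterexamples in \cite[Examples 3, 11, and 16]{HKO}: in each of them the larger operator is simple and $\delta=0$.

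Next we show that Theorem~\ref{main} is sharp. The pairs $A=(1-\delta)B$ and $B=(1+\delta)A$ show that the limiting constant $1$ is the best possible in the upper bound of $(b)$ and in $(c)$. The following example does the same for the lower bound of $(b)$. Markov chains built from long cycles, as here, are familiar from the study of geometric ergodicity; see~\cite{Ha,KM}.

\begin{example}\label{cycles}
Let $1\le p<\infty$ and $0<\theta<1$. There are an irreducible simple operator $B$ on $\ell^p$ with $\rho_e(B)=\theta$ and operators $0\le A_n\le B$ such that $\delta_n=\varphi((B-A_n)u)\to0$ and
$$\rho(B)-\rho(A_n)\sim\log(1/\theta)\,\frac{\delta_n}{\log(1/\delta_n)} .$$
There is also a compact irreducible simple $B$ for which no bound $\rho(B)-\rho(A)\ge c\delta$ with $c>0$ holds.
\end{example}

\begin{proof}
Index the coordinates by $0$ and the pairs $(n,j)$, $1\le j\le n$. Let $0<\theta_n\le\theta$, $\beta_n=\beta n^{-2}$, and $w_n=\beta_n^2\theta_n^{n-1}$, where $\beta>0$ is chosen so that $\sum w_n=1$. Define
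$$(Bx)_0=\sum_n\beta_nx_{n,n},\qquad(Bx)_{n,1}=\beta_nx_0,\qquad(Bx)_{n,j+1}=\theta_nx_{n,j}.$$
This operator is irreducible. It is a rank two perturbation of an operator of norm at most $\theta$, so $\rho_e(B)\le\theta$. The summable sequences
$$u_0=\psi_0=1,\qquad u_{n,j}=\beta_n\theta_n^{j-1},\qquad\psi_{n,j}=\beta_n\theta_n^{n-j}$$
satisfy $Bu=u$, $B'\psi=\psi$, and $\psi(u)=\Lambda:=\sum(n+1)w_n$. Since $\rho(B)\ge1>\rho_e(B)$, the point $\rho(B)$ is a pole and has a positive eigenvector. Applying $\psi$ to this vector gives $\rho(B)=1$. Hence $B$ is simple, with $\varphi=\psi/\Lambda$.

Let $A_n$ be obtained from $B$ by deleting the $n+1$ entries on the cycle $0\to(n,1)\to\dots\to(n,n)\to0$. Then $\delta_n=(n+1)w_n/\Lambda$. Put $\lambda=1-w_n/(\Lambda-(n+1)w_n)$; for large $n$ we have $\theta<\lambda<1$. By convexity,
$$\sum_{k\ne n}w_k\lambda^{-k-1}\ge\sum_{k\ne n}w_k\big(1+(k+1)(1-\lambda)\big)=1 .$$
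So the vector with coordinates $v_0=1$, $v_{n,j}=0$, and $v_{k,j}=\lambda^{-j}u_{k,j}$ for $k\ne n$ belongs to $\ell^1$ and satisfies $A_nv\ge\lambda v$. Therefore
$$1-\rho(A_n)\le1-\lambda=(1+o(1))\,\delta_n/(n+1).$$
If $\theta_n=\theta$ for all $n$, then $\log(1/\delta_n)\sim n\log(1/\theta)$. Comparing with Theorem~\ref{main}$(b)$ gives both $\rho_e(B)=\theta$ and the asymptotic formula. If $\theta_n\to0$, then $B$ is compact, and still $1-\rho(A_n)=o(\delta_n)$.
\end{proof}

For reversible Markov chains killed on a set, linear bounds are classical~\cite{AB}. We can say exactly when a linear bound holds. Let $X$ be a Banach function space, that is, a Banach lattice which is an ideal in the space of measurable functions on a $\sigma$-finite measure space. Let $B$ be simple, and assume that $u>0$ a.e.\ and that $\varphi$ is integration against an a.e.\ strictly positive function. Define a probability measure and an operator by
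$$\pi(E)=\varphi(\chi_Eu),\qquad Mf=u^{-1}B(uf),\quad f\in L^\infty(\pi).$$
The operator $M$ is positive and preserves constants and integrals, so it extends to a contraction of $L^2(\pi)$. Let $L^2_0$ be its invariant subspace of functions with mean zero.

\begin{proposition}\label{linear}
In this setting the following conditions are equivalent.
\begin{enumerate}
\item There is $c>0$ such that $\rho(B)-\rho(A)\ge c\,\varphi((B-A)u)$ whenever $0\le A\le B$.
\item The operator $I-M$ is invertible on $L^2_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$ Let $E$ be a measurable set with complement $F$, and let $P_E$, $P_F$ be the corresponding band projections. Since $\varphi(P_EBP_Eu)\le\pi(E)$, condition (1) gives $\rho(P_EBP_E)\le1-c\pi(F)$. Likewise $\rho(P_FBP_F)\le1-c\pi(E)$. These are the diagonal blocks of the triangular operator $A=B-P_EBP_F$. By the upper bound in Theorem~\ref{main}$(a)$,
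$$c\min\{\pi(E),\pi(F)\}\le1-\rho(A)\le C\int_EM\chi_F\,d\pi .$$
We now use the Cheeger inequality of Lawler and Sokal~\cite{LS}: if a Markov operator $M$ with invariant probability $\pi$ satisfies $\int_EM\chi_{E^c}\,d\pi\ge k\,\pi(E)\pi(E^c)$ for all $E$, then $\operatorname{Re}\langle(I-M)f,f\rangle\ge k^2\|f\|_2^2/8$ on $L^2_0$. (Our $M$ is given by a transition kernel on the Gelfand space of $L^\infty(\pi)$.) With $k=c/C$ this yields (2).

$(2)\Rightarrow(1)$ We use the notation of the proof of Theorem~\ref{main}$(b)$, with $t=1/2$. By (2), the operator $N=(I+M)/2$ has spectral radius less than $1$ on $L^2_0$, so $\|N^j|_{L^2_0}\|\le K\gamma^j$ with $\gamma<1$. Let $f=Du/u$. The functional $h\mapsto\varphi(D(uh))$ on $L^\infty(\pi)$ lies between $0$ and $\pi$; let $g$ be its density. Both $f$ and $g$ take values in $[0,1]$ and have mean $\delta$. Hence $\|f\|_2\|g\|_2\le\delta$ and
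$$a_j=\int g\,N^jf\,d\pi\le\delta^2+K\gamma^j\delta .$$
Fix $m$ with $K\gamma^m/(1-\gamma)\le1/2$. Then~\eqref{key} gives $\liminf(1-r)/\delta\ge1/(2m+2)$. This proves (1) for small $\delta$, and Theorem~\ref{main}$(a)$ covers the remaining range.
\end{proof}

We turn to the necessity of the pole.

\begin{definition}
A positive operator $B$ is called \emph{strongly monotone} if $\rho(A)<\rho(B)$ whenever $0\le A\le B$ and $A\ne B$.
\end{definition}

Taking $A=0$ shows that a nonzero strongly monotone operator has positive spectral radius, so we may normalize it. The assumptions on $X$ in the next theorem hold for every Banach function space, every Banach lattice with order continuous norm, and every dual Banach lattice.

\begin{theorem}\label{conv}
Let $X$ be $\sigma$-Dedekind complete or have a quasi-interior point, and let the $\sigma$-order continuous functionals separate the points of $X$. Let $B$ be a positive operator on $X$ with $\rho(B)=1$.

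\noindent $(a)$ $B$ is strongly monotone if and only if it is simple and $\varphi(Du)>0$ for every nonzero $D$ with $0\le D\le B$.

\noindent $(b)$ If $B$ is ideal irreducible, then it is strongly monotone if and only if $1$ is a pole of $R(\lambda,B)$.

\noindent $(c)$ If $B$ is $\sigma$-order continuous and $Bx\ne0$ for all $x>0$, then $B$ is strongly monotone if and only if it is band irreducible and $1$ is a pole of $R(\lambda,B)$.
\end{theorem}

By (F3), the condition $Bx\ne0$ in $(c)$ is automatic for band irreducible $B$. Thus on these lattices the pole in Theorem~\ref{hko}$(a)$ is necessary as well as sufficient. Moreover, strong monotonicity alone implies the estimates of Theorem~\ref{main}$(a)$ and $(b)$.

\begin{proof}
For every $y>0$ there is an operator $Z_y$ with $0\le Z_y\le I$ and $Z_yy\ne0$ whose range lies in $\{y\}^{dd}$. If $X$ is $\sigma$-Dedekind complete, take the band projection. If $X$ has a quasi-interior point $w$, represent the ideal generated by $w$ as a space of continuous functions with unit $w$, and extend the multiplication by $y\wedge w$ to $X$ by continuity. Since $|Z_yx|\le|x|$, the operator $Z_y$ vanishes on $\{y\}^d$.

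Part $(a)$. In view of Lemma~\ref{l1}, we only have to prove that a strongly monotone $B$ is simple. We do this in three steps.

Step 1. \emph{If $x_k$ are positive unit vectors and $\|(x_k-Bx_k)^+\|\to0$, then the range of $B$ lies in the band generated by all the $x_k$.} Otherwise there are $v\ge0$ and $0<y\le Bv$ such that $y$ is disjoint from every $x_k$. Put $A=(I-Z_y)B$. Then $0\le A\le B$ and $(B-A)v\ge Z_yy>0$, so $\rho(A)<1$. But
$$x_k-Ax_k=(I-Z_y)(x_k-Bx_k)\le(x_k-Bx_k)^+ .$$
Hence $0\le x_k\le R(1,A)(x_k-Bx_k)^+\to0$, which is impossible.

Step 2. \emph{The point $1$ is a pole.} Choose $e>0$ in the range of $B$ and a positive $\sigma$-order continuous functional $\psi$ with $\psi(e)=1$. For $x\ge0$ put $\mu(x)=\sup_n\psi(e\wedge nx)$. The values of $\mu$ on pairwise disjoint vectors have sum at most $1$.

Suppose that $1$ is not a pole. By Lemma~\ref{app} in the appendix, for every $k$ there are $2^{k+1}$ pairwise disjoint positive unit vectors $x$ with $\|(x-Bx)^+\|<1/k$. One of them, say $x_k$, has $\mu(x_k)\le2^{-k-1}$. By Step 1, $e\wedge n(x_1+\dots+x_n)\uparrow e$. Applying $\psi$ gives $1\le\sum_{k\ge1}\mu(x_k)\le1/2$, a contradiction.

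Step 3. \emph{The spectral projection $P$ has rank one.} Let $p$ be the order of the pole. By (F1) there is $z$ with $u=(B-I)^{p-1}Pz>0$, and $Bu=u$. Suppose that $p\ge2$. Then $v=(B-I)^{p-2}Pz$ satisfies $Bv=v+u$. For $s>0$ let $x=(v-su)^+=(v^+-su)^+$. Clearly $Bx\ge x$. Also $x\ne0$, since $v\le su$ would give $v+nu=B^nv\le su$ for all $n$. By Step 1, $u\in\{x\}^{dd}$. The vector $(su-v^+)^+$ is disjoint from $x$ and is dominated by $su$, so it is zero. Thus $su\le v^+$ for all $s$, which is impossible. Hence $p=1$.

Now let $Bv=v$ and $v^+\ne0$. We have $v^\pm\le Bv^\pm$, so Step 1 gives $v^-\le Bv^-\in\{v^+\}^{dd}$. Therefore $v^-=0$. The fixed space of $B$ is thus totally ordered, and being Archimedean it is one dimensional.

Part $(b)$. This follows from $(a)$ and the paragraph after Corollary~\ref{cor}.

Part $(c)$. Every positive $\sigma$-order continuous functional $\psi$ satisfies $\psi(|x|)\le\|\psi\|\,l(x)$, so $l$ is a norm. Sufficiency now follows from $(a)$ and Corollary~\ref{cor}.

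Conversely, let $B$ be strongly monotone. By $(a)$ it is simple. Applying (F4) first to $R(\lambda,B)$ and then to $P$, we see that $\varphi$ is $\sigma$-order continuous. If some $y>0$ were disjoint from $u$, then $D=BZ_y$ would be nonzero with $Du=0$, contrary to $(a)$. So $u$ is a weak unit. If $\varphi(y)=0$ for some $y>0$, then $\varphi$ vanishes on $\{y\}^{dd}$. The operator $D=Z_yB$ then satisfies $\varphi(Du)=0$, while $Du=Z_yu\ne0$ by (F3). This again contradicts $(a)$, so $\varphi$ is strictly positive. An invariant band that contains some $x>0$ contains the weak unit $Px=\varphi(x)u$, and therefore equals $X$.
\end{proof}

The assumption on the functionals cannot be dropped, even when $l$ is a norm.

\begin{example}\label{rot}
Let $X=C(\mathbb R/\mathbb Z)$ and $Bf(s)=f(s+\alpha)$, with $\alpha$ irrational. The operator $B$ is ideal irreducible and order continuous. Its spectrum is the unit circle, so $1$ is not a pole. If $0\le A\le B$, then $Af=w\cdot Bf$, where $w=A\mathbf 1$ and $0\le w\le1$. If $A\ne B$, then $w\le1-\varepsilon$ on some open arc, with $\varepsilon>0$. For some $n$, every orbit segment of length $n$ meets this arc, so $\|A^n\|\le1-\varepsilon$. Thus $B$ is strongly monotone.
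\end{example}

It remains to consider part $(b)$ of Theorem~\ref{hko}. Put $B_t=A+t(B-A)$ and normalize so that $\rho(A)=\rho(B)=1$. If the spectral projection of $A$ at $1$ has finite rank, then $I-B_t$ is a Fredholm operator for small $t$, so $1$ is a pole of $R(\lambda,B_t)$. Hence the next theorem contains that part. The use of resolvents to produce weak units follows Gao~\cite[Theorem 3.4]{Ga}.

\begin{theorem}\label{growth}
Let $l$ be a norm on $X$. Let $0\le A\le B$, where $B$ is band irreducible and $\sigma$-order continuous, and let $\rho(A)=\rho(B)=1$ be a pole of $R(\lambda,A)$, with spectral projection of any rank. If
$$\liminf_{\lambda\downarrow1}\,(\lambda-1)^N\|R(\lambda,B_t)\|<\infty$$
for some $t\in(0,1]$ and $N\in\mathbb N$, then $A=B$.
\end{theorem}

\begin{proof}
Since $tB\le B_t\le B$, every $B_t$ with $t\in(0,1]$ is band irreducible and $\sigma$-order continuous. So we may assume that $t=1$. Suppose that $A\ne B$, and put $W=R(2,B)-R(2,A)$. Then
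$$W\ge R(2,B)-R(2,B_{1/2})=\tfrac12R(2,B_{1/2})(B-A)R(2,B).$$
By (F3), $Wx$ is a weak unit for every $x>0$. Let $p$ be the order of the pole of $R(\lambda,A)$, and let $Q$ be its leading coefficient. By (F4), $Q$ is $\sigma$-order continuous. Hence $QWx>0$ for $x>0$, and $(QW)^kQ\ne0$ for all $k$.

For $1<\lambda<2$ let $s=2-\lambda$, and consider the positive operators
\begin{align*}
U&=I+sR(\lambda,B)=(I-sR(2,B))^{-1},\\
V&=I+sR(\lambda,A)=(I-sR(2,A))^{-1}.
\end{align*}
Iterating the identity $U=V+sVWU$ gives $U\ge(sVW)^kV$. Since $(\lambda-1)^pV\to Q$ as $\lambda\downarrow1$,
$$\liminf_{\lambda\downarrow1}\,(\lambda-1)^{p(k+1)}\|U\|\ge\|(QW)^kQ\|>0 .$$
For $p(k+1)>N$ this contradicts the hypothesis.
\end{proof}

No growth faster than polynomial can be allowed in Theorem~\ref{growth}. The example is a variant of Schaefer's irreducible quasinilpotent weighted rotation~\cite[Chapter V]{Sc}.

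\begin{example}
Let $\omega:(1,2]\to[1,\infty)$ satisfy $(\lambda-1)^N\omega(\lambda)\to\infty$ as $\lambda\downarrow1$, for every $N$. For $n\ge1$ put
$$\varepsilon_n=\min\Big\{\frac1{n!},\ 2^{-n}\inf_{1<\lambda\le2}(\lambda-1)^{n+1}\omega(\lambda)\Big\}>0 .$$
Let $X$ be the $L^2$ space of the Haar measure on the $2$-adic integers, and let $Vf(x)=w(x)f(x+1)$. Here $w(x)=\min\{\varepsilon_n:n<2^{k+1}\}$ when $x$ is divisible by $2^k$ but not by $2^{k+1}$. If $2^k\le n<2^{k+1}$, one of $x,\dots,x+n-1$ is divisible by $2^k$, so $\|V^n\|\le\varepsilon_n$.

Take $A=I$ and $B=I+V$. Then $\rho(A)=\rho(B)=1$ is a pole of $R(\lambda,A)$, and $B$ is irreducible because the translation by $1$ is ergodic. The Neumann series gives $\|R(\lambda,B)\|\le(\lambda-1)^{-1}+\omega(\lambda)$. Yet $A\ne B$.
\end{example}

In view of Example~\ref{rot}, our results leave the following question open.

\begin{problem}
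Which positive operators on $C[0,1]$ are strongly monotone?
\end{problem}

\bigskip
\centerline{\textbf{Appendix}}
\medskip

The following lemma was used in Theorem~\ref{conv}. The idea of relating a spectral gap to disjoint almost invariant vectors comes from Miclo's work on reversible Markov operators~\cite{Mi}. The reduction to the fixed space of an ultrapower is the method of Groh, Lotz, and Mart\'{\i}nez, as presented in~\cite{Gl}.

\begin{lemma}\label{app}
Let $B$ be a positive operator with $\rho(B)=1$, and assume that $1$ is not a pole of $R(\lambda,B)$. Then for all $N\in\mathbb N$ and $\varepsilon>0$ there are $N$ pairwise disjoint positive unit vectors $x$ with $\|(x-Bx)^+\|<\varepsilon$.
\end{lemma}

\begin{proof}
For a positive operator $T$ on a Banach lattice $Y$, let $\nu(T)$ be the supremum of the integers $N\ge0$ with the following property: for every $\varepsilon>0$ there are positive unit vectors $x_1,\dots,x_N$ such that
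\begin{equation}\label{nu}
\|(x_i-Tx_i)^+\|<\varepsilon,\qquad\|x_i\wedge x_j\|<\varepsilon\quad(i\ne j).
\end{equation}
The vectors $(x_i-\sum_{j\ne i}x_j)^+$ are pairwise disjoint and lie within $N\varepsilon$ of the $x_i$. So it is enough to prove that $\nu(B)=\infty$. Choosing representatives shows that $\nu(\hat T)=\nu(T)$. By (F2), it therefore suffices to prove the following assertion and apply it to $\hat B$.

\smallskip
\emph{If $\rho(T)\le1$ and $\nu(T)<\infty$, then $\dim\ker(I-T)<\infty$.}
\smallskip

We use induction on $\nu(T)$. There is nothing to prove if $\rho(T)<1$, and by (F1) this covers the case $\nu(T)=0$. Let $\rho(T)=1$. Replacing $T$ by $\hat T$ and using (F1), we may assume that $Th=h$ for a positive unit vector $h$. The closed ideal $J$ generated by $h$ is invariant. Let $[x]$ be the class of $x$ in $Y/J$, and let $\tilde T$ be the induced operator; then $\rho(\tilde T)\le1$.

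For $x\ge0$ and $s>0$ put $x^{(s)}=(x-sh)^+$. Then $\|x^{(s)}\|\to\|[x]\|$ as $s\to\infty$, because $x-x^{(s)}\in J$ and $x^{(s)}\le|x-y|$ whenever $|y|\le sh$. For $z\ge0$ and any scalar $c\ge0$ we have
$$z\wedge cx^{(s)}\le(z-\sqrt s\,h)^++x/\sqrt s ,$$
as one checks for real numbers. Consequently,
\begin{equation}\label{small}
\limsup_{s\to\infty}\ \sup_{c\ge0}\|z\wedge cx^{(s)}\|\le\|[z]\| .
\end{equation}
Also $Tx^{(s)}\ge(Tx-sh)^+$, which gives
\begin{equation}\label{def}
(x^{(s)}-Tx^{(s)})^+\le(x-Tx)^+\wedge x^{(s)} .
\end{equation}

Let $x_1,\dots,x_N\ge0$ be such that their classes are unit vectors satisfying~\eqref{nu} for $\tilde T$. As $s\to\infty$, we have $\|x_i^{(s)}\|\to1$ and
$$\|x_i^{(s)}\wedge x_j^{(s)}\|=\|(x_i\wedge x_j)^{(s)}\|\to\|[x_i]\wedge[x_j]\| .$$
By~\eqref{small} and~\eqref{def}, also $\|h\wedge x_i^{(s)}\|\to0$ and $\limsup\|(x_i^{(s)}-Tx_i^{(s)})^+\|<\varepsilon$. Thus for large $s$ the vector $h$ and the normalized vectors $x_i^{(s)}$ satisfy~\eqref{nu} for $T$. Hence $\nu(\tilde T)\le\nu(T)-1$, and $\ker(I-\tilde T)$ is finite dimensional by induction. It remains to prove the same for $F=J\cap\ker(I-T)$.

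Let $v\in F$ and $x=|v|$. Then $x\le Tx$, so $x^{(s)}\le Tx^{(s)}$ by~\eqref{def}. Suppose that $x^{(s)}\ne0$ for all $s$. The unit vectors $y_s=x^{(s)}/\|x^{(s)}\|$ lie in $J$, so~\eqref{small} gives $\|y_r\wedge y_s\|\to0$ as $s\to\infty$, for every fixed $r$. This would imply $\nu(T)=\infty$. Therefore $|v|\le sh$ for some $s$. So $F$ lies in the principal ideal generated by $h$, which we identify with $C(\Sigma)$ for a compact space $\Sigma$, with $h=\mathbf 1$.

Let $G\subset F$ be a subspace of finite dimension $d$. The evaluations at the points of $\Sigma$ form a compact set that spans $G'$. By Straszewicz's theorem, a compact convex set in a finite dimensional space is the closed convex hull of its exposed points. So the convex hull of the evaluations has $d$ distinct exposed points $\xi_1,\dots,\xi_d$. Choose $v_i\in G$ whose maximum $m_i$ over this hull is attained only at $\xi_i$. By compactness, for small $\eta>0$ the functions $(v_i-(m_i-\eta)h)^+$ are pairwise disjoint. They are nonzero, and as positive parts of fixed vectors they satisfy $x\le Tx$. Hence $d\le\nu(T)$, and $F$ is finite dimensional.
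\end{proof}

\end{document}
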